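\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{NaC}{Notation and Convention}
\theoremstyle{remark}
\newtheorem{ques}[thm]{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\len}{length}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mcA}{\mathcal{A}}
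\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\GLt}{\widetilde{\mathrm{GL}}{}^+_2(\bR)}

\title[Convergence via mass of spherical objects]{Convergence of stability conditions on K3 surfaces via mass of spherical objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every projective K3 surface, we prove that the masses of spherical objects embed the space of stability conditions modulo $\bC$ as a dense open subset of a compact metrizable space. This strengthens the injectivity theorem of Kikuta--Koseki--Ouchi and answers their question. It yields the Thurston compactification proposed by Bapat--Deopurkar--Licata. We also prove that finitely many masses suffice to distinguish a given stability condition from all the others, modulo $\bC$.
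\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and Results}
Thurston compactified Teichm\"uller space by embedding it in a projective space, using the lengths of simple closed curves. Bapat--Deopurkar--Licata \cite{BDL} suggested treating spaces of Bridgeland stability conditions in the same way, with masses in place of lengths. Let $X$ be a K3 surface, and let $\mcS$ be the set of isomorphism classes of spherical objects of $D^b(X)$. The map in question is
\[
\bP m\colon \Stab(X)/\bC\to \bP^\mcS_{\ge0}\coloneqq(\bR_{\ge0}^\mcS\setminus\{0\})/\bR_{>0},\qquad
[\sigma]\mapsto[(m_\sigma(S))_{S\in\mcS}],
\]
where $\bR_{\geq 0}^\mcS$ has the product topology. It is continuous, and its image has compact closure. Kikuta--Koseki--Ouchi \cite[Theorem 1.2]{KKO25} proved that it is injective on $\Stab^*(X)/\bC$, where $\Stab^*(X)$ is the distinguished component. Injectivity does not prevent the masses of a divergent sequence from converging to those of a stability condition. So it does not yet give a compactification, and they left the following question open.

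\begin{ques}[{\cite[Question 1.1 and Section 1.3]{KKO25}}]\label{ques}
Is $\bP m$ a topological embedding for a K3 surface?
\end{ques}

We answer it in every Picard rank, and on the whole stability manifold.

\begin{thm}[Section \ref{sec:conclusion}]\label{thm:main}
Let $X$ be a K3 surface. Then $\bP m\colon\Stab(X)/\bC\to\bP^\mcS_{\ge0}$ is a homeomorphism onto its image. The closure of the image is compact and metrizable, and the image is open in it.
\end{thm}

As a consequence, injectivity can be tested on finitely many objects:

\begin{thm}[Section \ref{sec:conclusion}]\label{thm:finite}
For every compact subset $K\subset\Stab(X)/\bC$ there is a finite subset $\mcF\subset\mcS$ with the following property. If $[\sigma]\in K$, if $\tau\in\Stab(X)$ is arbitrary, and if $m_\sigma$ and $m_\tau$ are proportional on $\mcF$, then $[\tau]=[\sigma]$.
\end{thm}

The difficulty in Question \ref{ques} is that pointwise convergence $m_{\tau_n}\to m_\sigma$ concerns one object at a time, whereas the $\tau_n$-stable objects vary with $n$. We need a lower bound for $m_{\tau_n}$ which is uniform in the object. To get one, we approximate masses by multiples of the hom-functionals $h(M,-)\coloneqq\sum_i\dim\Ext^i(M,-)$ of arbitrary objects $M$. The main step is then the following statement.

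\begin{thm}[Section \ref{sec:lower}]\label{thm:lower}
Let $\sigma\in\Stab(X)$, $M_n\in D^b(X)$ and $\lambda_n>0$. Suppose that $\lambda_nh(M_n,S)\to m_\sigma(S)$ for every $S\in\mcS$. Then there are $c>0$ and $n_0$ such that
\[
\lambda_nh(M_n,E)\ge c\,m_\sigma(E)\quad\text{for all $E\in D^b(X)$ and all $n\ge n_0$.}
\]
\end{thm}

\subsection{Relation with other works}
The closest work is \cite{KKO25}, which builds on Huybrechts' theorem \cite{Huy}. From it we take two ideas: recovering $|Z(\delta)|$ as the least mass of a spherical object of class $\delta$, and comparing phases by Serre duality. Our argument does not assume the injectivity theorem or Huybrechts' theorem.

The compactification has been studied for quiver categories in \cite{BDL} and for curves in \cite{KKO24}. Deopurkar \cite{Deo} treats analytic K3 surfaces with trivial Picard group, using semi-rigid objects. Halpern-Leistner--Robotis \cite{HLR} prove an embedding theorem for general triangulated categories. Their map records the phases as well as the masses of the factors of all objects, and their topology is stronger than the product topology. Fan--Lee--Li \cite{FLL} relate the convexity of masses to the contractibility of $\Stab^*(X)$; we need neither property in higher Picard rank. We use a recent theorem of Ouchi \cite{Ouc} only to pass from $\Stab^*(X)$ to the other components.

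Theorem \ref{thm:main} is an analogue of the results of Duchin--Leininger--Rafi \cite{DLR} on length spectra of flat surfaces. Formula \eqref{eq:crofton} below imitates their description of a flat metric as an average of measured foliations. Other borrowed ideas are credited where they appear.

\subsection{Future directions}
We do not describe the boundary of the compactification. It would be natural to ask whether a point $[(x_S)]$ of the closure lies in the image as soon as $\inf_S x_S/m_\sigma(S)>0$ for some $\sigma$. We also do not know whether the set $\mcF$ in Theorem \ref{thm:finite} can be chosen independently of $K$.

\begin{NaC}
~
\begin{itemize}
\item $X$ is a complex projective K3 surface of Picard rank $\rho$.
\item We write $\hom$ and $\ext^i$ for the dimensions of $\Hom$ and $\Ext^i$, and $h(E,F)=\sum_i\ext^i(E,F)$. By Serre duality, $h$ is symmetric.
\item An object $E$ is \emph{rigid} if $\Ext^1(E,E)=0$. The twist along a spherical object $A$ is denoted by $T_A$.
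\item When a stability condition is understood, $E_I$ is the part of the Harder--Narasimhan (HN) filtration of $E$ with phases in an interval $I$. We abbreviate $E_{(t,\infty)}$ to $E_{>t}$, and so on.
\end{itemize}
\end{NaC}

\section{Bridgeland stability conditions}

\subsection{Stability conditions on K3 surfaces}
In this subsection, we fix notation and collect the results that we quote.

Let $\Lambda=H^0(X,\bZ)\oplus\NS(X)\oplus H^4(X,\bZ)$, with the Mukai pairing $\langle-,-\rangle=-\chi(-,-)$ of signature $(2,\rho)$. Fix a norm $\|-\|$ on $\Lambda_\bR$. Inside $\langle-,-\rangle$, $\chi$ and $\|-\|$ we often write $E$ for the Mukai vector $v(E)$. A \emph{root} is a class $\delta\in\Lambda$ with $\delta^2=-2$.

Let $\Stab(X)$ be the space of stability conditions $\sigma=(Z_\sigma,\mcP_\sigma)$ with the support property with respect to $\Lambda$. Write $Z_\sigma=\langle\Omega_\sigma,-\rangle$, and let $\Pi_\sigma\subset\Lambda_\bR$ be the span of $\Re\Omega_\sigma$ and $\Im\Omega_\sigma$. The mass of an object with HN factors $A_i$ is $m_\sigma(E)=\sum_i|Z_\sigma(A_i)|$. The class of a stable object has square at least $-2$, with equality exactly when the object is spherical.

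Consider the set of $\Omega\in\Lambda_\bC$ whose real and imaginary parts span a positive definite plane. Let $\mcP^+(X)$ be its component containing $\exp(\ii\omega)$ for $\omega$ ample. Let $\mcP^+_0(X)\subset \mcP^+(X)$ be the subset of vectors orthogonal to no root. We write $d(\mcP,\mcQ)$ for the distance between two slicings. It is the infimum of the $\epsilon$ such that $\mcQ(\phi)\subset\mcP([\phi-\epsilon,\phi+\epsilon])$ for all $\phi$ \cite[Lemma 6.1]{Bri07}.

\begin{thm}\label{thm:known}
The following statements hold.
\begin{enumerate}
\item \textup{(\cite[Theorem 7.1, Proposition 8.1, Lemma 6.4]{Bri07})} The map $\sigma\mapsto\Omega_\sigma$ is a local homeomorphism. As $\nu\to\sigma$, we have $d(\mcP_\nu,\mcP_\sigma)=O(\|\Omega_\nu-\Omega_\sigma\|)$, and $m_\nu/m_\sigma\to1$ uniformly. If $Z_\nu=Z_\sigma$ and $d(\mcP_\nu,\mcP_\sigma)<1$, then $\nu=\sigma$.
\item \textup{(\cite[Theorem 1.1, Lemma 8.1]{Bri08})} This map is a covering $\Stab^*(X)\to\mcP^+_0(X)$. For $\Omega\in\mcP^+_0(X)$ there is a constant $C$, locally uniform in $\Omega$, such that $\|v\|\le C|\langle\Omega,v\rangle|$ for all $v\in\Lambda$ with $v^2\ge-2$.
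\item \textup{(\cite[Corollary 6.9]{BMa}, \cite[Lemma 3.4]{KKO25})} For $\sigma\in\Stab^*(X)$, every root is the class of a $\sigma$-semistable spherical object.
\item \textup{(\cite[Theorem 1.3]{Ouc})} Every component of $\Stab(X)$ is the image of $\Stab^*(X)$ under an autoequivalence acting trivially on $\Lambda$. Hence \textup{(2)} and \textup{(3)} hold for every component.
\end{enumerate}
\end{thm}

The next two lemmas are standard.

\begin{lem}\label{lem:heart}
Along a path in $\Stab(X)$ on which $\Im Z$ is constant, the categories $\mcP((0,1])$ and $\mcP(0)$ are constant.
\end{lem}
\begin{proof}
Let $\mcP,\mcQ$ be two slicings on the path with $d(\mcP,\mcQ)<1/2$, and let $E\in\mcP((0,1])$. Truncate $E$ with respect to $\mcQ$. The object $E_{>1}$ lies in $\mcQ((1,3/2))$. It is an extension of $E$ by $E_{\le1}[-1]$, so it also lies in $\mcP((1/2,1])$. The sign of $\Im Z$ shows that it is zero. Likewise $E_{\le0}$ lies in $\mcQ((-1/2,0])\cap\mcP((0,1/2))$, and it is zero. So the heart is constant, and $\mcP(1)$ consists of its objects with $\Im Z=0$.
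\end{proof}

\begin{lem}\label{lem:dense}
Every isotropic ray in $\Lambda_\bR$ is a limit of rays spanned by roots. Consequently, the roots are not contained in a finite union of hyperplanes, and no non-zero quadratic form vanishes on all roots.
\end{lem}
\begin{proof}
Put $\delta=v(\mcO_X)$. The isotropic classes $e\in\Lambda$ with $\langle\delta,e\rangle\ne0$ span a dense set of isotropic rays. For such an $e$, choose $a\in\Lambda\cap e^\perp$ with $a^2\neq0$. The classes
\[
\delta+n\langle\delta,e\rangle a-\bigl(n\langle\delta,a\rangle+\tfrac12n^2a^2\langle\delta,e\rangle\bigr)e
\]
are roots, and up to sign their rays converge to that of $e$. A quadratic form vanishing on all roots therefore vanishes on the isotropic cone. So it is a multiple of the Mukai form, and hence zero.
\end{proof}

\subsection{Rigid objects}
For the heart $\mcA$ of a bounded t-structure, put
\[
u_\mcA(E)\coloneqq\sum_jv(H^j_\mcA(E)).
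\]
Note that there are no signs in this sum. The following are forms of Mukai's lemma; compare \cite[Section 2]{HMS}, and \cite{DK} for the uniqueness in (2).

\begin{lem}\label{lem:mukai}
The following statements hold.
\begin{enumerate}
\item We have $h(E,F)\ge\langle u_\mcA(E),u_\mcA(F)\rangle$ for all $E,F\in D^b(X)$.
\item Let $T\to E\to F$ be an exact triangle with $E$ rigid and $\Hom(T,F)=0$. Then $T$ and $F$ are rigid, and $E$ is the only rigid extension of $F$ by $T$ up to isomorphism.
\item The stable factors of a rigid object are spherical.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The spectral sequence
\[
E_2^{p,q}=\bigoplus_i\Ext^p(H^i_\mcA(E),H^{i+q}_\mcA(F))\Rightarrow\Ext^{p+q}(E,F)
\]
is concentrated in $0\le p\le2$, so the column $p=1$ survives. For $A,B\in\mcA$ we have $\ext^1(A,B)\ge\langle A,B\rangle$.

(2) The complex $\mathbf R\End(E)$ has a filtration with graded pieces $\mathbf R\Hom(F,T)$, $\mathbf R\End(T)\oplus\mathbf R\End(F)$ and $\mathbf R\Hom(T,F)$. We have $\Hom(T,F)=0=\Ext^2(F,T)$. Hence $\Ext^1(T,T)\oplus\Ext^1(F,F)$ and the cokernel of $\End(T)\oplus\End(F)\to\Ext^1(F,T)$ survive in the spectral sequence, and both vanish. The second vanishing says that the class of $E$ has an open orbit in $\Ext^1(F,T)$ under $\Aut(T)\times\Aut(F)$. There is at most one such orbit.

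(3) Let $A$ be a stable subobject of the first HN factor of a rigid object $E$. Let $T$ be the largest subobject of this factor whose stable factors are all isomorphic to $A$. Then (2) applies to $T\to E$. Since $T$ is rigid, we get $v(A)^2<0$. So $A$ is spherical and $T\simeq A^{\oplus a}$. Now apply induction to the cone.
\end{proof}

By Serre duality, an object splits at any gap of length greater than one between its HN phases. Thus:
\begin{equation}\label{eq:gap}
\text{consecutive HN phases of a spherical object differ by at most $1$.}
\end{equation}

\begin{lem}\label{lem:finite}
For $\sigma\in\Stab(X)$ and $R>0$, there are only finitely many spherical objects $S$ with $m_\sigma(S)\le R$, up to shift. In particular, $\mcS$ is countable.
\end{lem}
\begin{proof}
The number of stable factors of $S$ is bounded, and their classes lie in a finite set of roots. Two stable objects of the same phase whose classes are the same root are isomorphic, because $\chi=2$. By \eqref{eq:gap}, after a shift all the stable factors belong to a fixed finite set. By Lemma \ref{lem:mukai} and its proof, a rigid object is determined by $A^{\oplus a}$ and by a rigid object with fewer stable factors. We conclude by induction on the number of factors.
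\end{proof}

\subsection{Directional masses}
Let $\sigma\in\Stab(X)$, and put $x_t=\Im(\exp(-\ii\pi t)\Omega_\sigma)$. Every non-zero $y\in\Pi_\sigma$ is a positive multiple of some $x_t$. The form $\langle y,-\rangle$ is then non-negative on the heart $\mcA_y\coloneqq\mcP_\sigma((t,t+1])$, which is defined up to an even shift.

\begin{dfn}
If $E$ has HN factors $A_i$, its \emph{mass in the direction $y$} is
\[
m_{\sigma,y}(E)\coloneqq\sum_i|\langle y,A_i\rangle|=\langle y,u_{\mcA_y}(E)\rangle.
\]
\end{dfn}

It depends only on $y$ and on the $\GLt$-orbit of $\sigma$. By the long exact sequence of cohomology, it is subadditive in exact triangles. So is $m_\sigma$, because
\begin{equation}\label{eq:crofton}
m_\sigma(E)=\frac\pi2\int_0^1m_{\sigma,x_t}(E)\,dt .
\end{equation}

\begin{lem}\label{lem:defect}
Let $E\to I\to Q$ be an exact triangle with $E,Q\in\mcP_\sigma([a,a+\theta])$, where $\theta<1/2$. Then
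\[
m_\sigma(E)+m_\sigma(Q)-m_\sigma(I)\le\pi^2\theta\max\{\phi^+(Q)-\phi^-(E),0\}\,m_\sigma(E).
\]
\end{lem}
\begin{proof}
Let $t\in[a,a+1)$. If $t<\phi^-(E)$ or $t\ge\phi^+(Q)$, then the connecting maps in cohomology for $\mcP_\sigma((t,t+1])$ vanish for degree reasons. So $m_{\sigma,x_t}$ is additive on the triangle. For the remaining $t$, additivity fails by at most $2m_{\sigma,x_t}(E)\le2\pi\theta\,m_\sigma(E)$. Now integrate.
\end{proof}

\begin{lem}\label{lem:cont}
Let $0\neq y\in\Pi_\sigma$ and $\epsilon>0$. If $\nu$ is close enough to $\sigma$ and $y'\in\Pi_\nu$ is close enough to $y$, then $m_{\nu,y'}(E)\le m_{\sigma,y}(E)+\epsilon m_\sigma(E)$ for all $E$.
\end{lem}
\begin{proof}
By subadditivity we may assume that $E$ is $\sigma$-semistable. Its $\nu$-phases then lie in a short interval. If $\langle y',-\rangle$ has constant sign on its $\nu$-factors, then $m_{\nu,y'}(E)=|\langle y',E\rangle|$, and the claim follows from the support property. Otherwise $m_{\nu,y'}(E)$ is a small multiple of $m_\nu(E)$.
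\end{proof}

Fix a very ample line bundle $\mcL$, and put $G=\mcO_X\oplus\mcL\oplus\mcL^2$.

\begin{lem}\label{lem:gen}
There is a constant $C_X$ with the following property. Let $f\ge0$ be a function on objects which is invariant under shifts, additive on direct sums and subadditive in exact triangles. Then $f(E)\le C_Xf(G)h(G,E)$ for all $E$.
\end{lem}
\begin{proof}
The object $G^\vee\boxtimes G$ split generates $D^b(X\times X)$ by \cite[Theorem 4]{Orl} and \cite[Lemma 3.4.1]{BV}. So the structure sheaf of the diagonal is a summand of an iterated extension of finitely many, say $C_X$, shifts of this object. Applying these kernels to $E$, we see that $E$ is a summand of an iterated extension of $C_X$ shifts of $\mathbf R\Hom(G,E)\otimes G$.
\end{proof}

\section{Approximation of masses by hom-functionals}

In this section, we prove the following proposition. The idea of testing stability against a general object of a large class goes back to Faltings \cite{Fal} for curves; see Crawley-Boevey \cite{CB} for quivers.

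\begin{prop}\label{prop:approx}
Let $\tau\in\Stab(X)$, let $\mcF\subset\mcS$ be finite, and let $\epsilon>0$. Then there are $M\in D^b(X)$ and $\lambda>0$ such that $|\lambda h(M,S)-m_\tau(S)|<\epsilon$ for all $S\in\mcF$.
\end{prop}

We use the following results of Bayer--Macr\`i, the first of which rests on work of Yoshioka.

\begin{thm}[{\cite[Theorems 2.15 and 5.7]{BMb}}]\label{thm:BM}
Let $v\in\Lambda$ be primitive with $v^2>0$. In each chamber for $v$ in $\Stab^*(X)$, the stable objects of class $v$ form a non-empty irreducible variety. Suppose that no object of class $v$ is stable at a general point $\nu$ of a wall. Then there is $a\in\Lambda$ with $Z_\nu(a)\in\bR_{>0}Z_\nu(v)$ such that either $a^2=0$ and $|\langle v,a\rangle|=1$, or $a^2=-2$ and $\langle v,a\rangle<0$.
\end{thm}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
We may assume that $\tau\in\Stab^*(X)$. The closure in $\bR^\mcF$ of the set of functions $\lambda h(M,-)$ is a convex cone, since we may take direct sums. By \eqref{eq:crofton}, it is enough to show that it contains $m_{\tau,x}$, where $x=x_t$, for all but countably many $t$. We may therefore assume that $x^\perp\cap\Lambda=\Ker Z_\tau$. This lattice contains no non-zero class of square at least $-2$.

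After acting by $\GLt$, we have $\Omega_\tau=w_0+\ii x$ with $w_0\perp x$. Let $\mcK$ be the component of $\{w\in x^\perp:w^2>0\}$ containing $w_0$. Then $\mcK+\ii x$ is a convex subset of $\mcP^+_0(X)$, so it lifts to a family $(\tau_w)_{w\in\mcK}$ through $\tau$. By Lemma \ref{lem:heart}, all $\tau_w$ have the same heart $\mcA$. It contains no object of phase one.

\emph{Step 1. Every $\tau$-stable spherical object $A\in\mcA$ has a filtration in which each factor $Q$ satisfies $\phi^-_{\tau_w}(Q)>1/2$ for some $w\in\mcK$ depending on $Q$. It has another filtration in which each factor satisfies $\phi^+_{\tau_w}(Q)<1/2$ for some $w$.}

Suppose that $A$ violates the first assertion. Then $\phi_\tau(A)\le1/2$. The projection of $v(A)$ to $x^\perp$ has negative square, so there is $w\in\mcK$ with $\langle w,A\rangle<0$. The part $T\subset A$ with $\tau_w$-phases greater than $1/2$ is then non-zero. By Lemma \ref{lem:mukai}, the quotient $A/T$ is rigid and its $\tau$-stable factors are spherical. One of these factors, say $A'$, again violates the assertion. It satisfies $\phi_\tau(A)\le\phi_\tau(A')\le1/2$ and $\langle x,A'\rangle<\langle x,A\rangle$. Repeating this gives infinitely many roots with bounded central charge, which is impossible. The second assertion is proved dually.

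Apply Step 1 to the stable factors, shifted into $\mcA$, of all $S\in\mcF$. Let $W\subset\mcK$ be the finite set of vectors which occur. Choose primitive classes $v_j\in\Lambda$ and positive numbers $\lambda_j\to0$ with $\lambda_jv_j\to x$.

\emph{Step 2. For $j\gg0$ there is an object $F_j\in\mcA$ of class $v_j$ which is $\tau_w$-semistable for all $w\in W$.}

Let $w$ lie in the convex hull of $W$. If $a\in\Lambda$, $a^2\ge-2$ and $Z_{\tau_w}(a)\in\bR_{>0}Z_{\tau_w}(x)$, then $\langle x,a\rangle=|Z_{\tau_w}(a)|\ge c\|a\|$ for a fixed $c>0$. By the local uniformity in Theorem \ref{thm:known} (2), this compact family has a connected open neighbourhood $U$ with the following property. For $j\gg0$, $\nu\in U$ and $a\in\Lambda$ with $a^2\ge-2$ and $Z_\nu(a)\in\bR_{>0}Z_\nu(v_j)$, we have
\[
\langle v_j,a\rangle\ge\frac{c\|a\|}{2\lambda_j}>1 .
\]
By Theorem \ref{thm:BM} and the openness of stability, the moduli spaces on the two sides of any wall in $U$ have a dense open set of objects in common. Take a general path in $U$ which visits a chamber adjacent to $\tau_w$ for each $w\in W$. It crosses finitely many walls, so some object is stable in all the chambers that it meets. An even shift of this object is the required $F_j$.

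\emph{Step 3.} We have $\phi_{\tau_w}(F_j)\to1/2$ for $w\in W$. Let $A\in\mcA$ be one of the stable factors above. For $j\gg0$, Step 1 gives $\Hom(A,F_j)=\Hom(F_j,A)=0$, and so $h(F_j,A)=\langle v_j,A\rangle$. By subadditivity, $h(F_j,S)\le\langle v_j,u_\mcA(S)\rangle$ for $S\in\mcF$. Lemma \ref{lem:mukai} (1) gives the opposite inequality. Hence $\lambda_jh(F_j,S)\to\langle x,u_\mcA(S)\rangle=m_{\tau,x}(S)$.
\end{proof}

\section{A lower bound for hom-functionals}\label{sec:lower}

\subsection{Overview}
In this section, we prove Theorem \ref{thm:lower}. We may assume that $\sigma=(Z,\mcP)$ lies in $\Stab^*(X)$, and we put $\Pi=\Pi_\sigma$. We fix $M_n$ and $\lambda_n$ with
\begin{equation}\label{eq:hyp}
\lambda_nh(M_n,S)\to m_\sigma(S)\quad\text{for all }S\in\mcS.
\end{equation}
For a real number $f(M)$ depending on an object $M$, we write
\[
f(M)\preceq a\quad\text{if}\quad\limsup_{n\to\infty}\lambda_nf(M_n)\le a .
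\]
By Lemma \ref{lem:gen}, $m_\sigma(M)\preceq C$ for some constant $C$. By Lemma \ref{lem:mukai} (3) and subadditivity,
\begin{equation}\label{eq:rigid}
h(E,M)\preceq m_\sigma(E)\quad\text{for every rigid object }E.
\end{equation}
The key point is that \eqref{eq:hyp} also forces a lower bound on the masses of $M_n$.

\begin{prop}\label{prop:key}
For every non-zero $y\in\Pi$ we have
\[
\liminf_{n\to\infty}\lambda_nm_{\sigma,y}(M_n)\ge|Z(y)|.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:lower}, assuming Proposition \ref{prop:key}]
Choose a basis $y_1,y_2$ of $\Pi$ which is orthogonal for the Mukai pairing and orthonormal for $|Z|^2$. The sequence $\lambda_nu_{\mcA_{y_1}}(M_n)$ is bounded. Let $u$ be a limit point.

A root $\delta$ with $\langle y_1,\delta\rangle>0$ is the class of a semistable spherical object in $\mcA_{y_1}$. So Lemma \ref{lem:mukai} (1) and \eqref{eq:hyp} give $\langle u,\delta\rangle\le|Z(\delta)|$. By Lemma \ref{lem:dense}, the same inequality holds for isotropic vectors which pair positively with $y_1$. Thus, for $z=y_1+sy_2$ and $w\in\Pi^\perp$ with $w^2=-z^2$,
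\[
\langle u,z\rangle+|\langle u,w\rangle|\le|Z(z)|=\sqrt{1+s^2}.
\]
On the other hand, $\langle u,y_1\rangle\ge1$ by Proposition \ref{prop:key}. Taking $s=0$, we get $\langle u,y_1\rangle=1$ and $u\in\Pi$. Taking $s$ small, we get $\langle u,y_2\rangle=0$. Therefore $\lambda_nu_{\mcA_{y_1}}(M_n)\to y_1/y_1^2$, and similarly for $y_2$.

Now Lemma \ref{lem:mukai} (1) and the support property give
\[
\lambda_nh(M_n,E)\ge\frac{m_{\sigma,y_i}(E)}{y_i^2}-\epsilon_nm_\sigma(E)\qquad(i=1,2)
\]
for all $E$, where $\epsilon_n\to0$ does not depend on $E$. Finally, $m_{\sigma,y_1}+m_{\sigma,y_2}$ is bounded below by a positive multiple of $m_\sigma$.
\end{proof}

The proof of Proposition \ref{prop:key} goes as follows.
\begin{enumerate}
\item We perturb $\sigma$ and $y$ so that $y$ becomes a positive combination of the classes of two stable objects of the same phase.
\item We apply \eqref{eq:hyp} to spherical twists. It shows that almost all morphisms from these two objects to $M_n$ extend to certain universal extensions.
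\item From this we construct subobjects of the cohomology objects of $M_n$ on which $\chi(y,-)$ is large. They give the lower bound.
\end{enumerate}
For $\rho\ge2$, step (2) uses a third stable object of the same phase. There is no room for such an object when $\rho=1$, and in that case we work with coherent sheaves instead.

\subsection{Truncated Euler characteristics}
For a morphism $E\to I$ with cone $Q$, put
\begin{equation}\label{eq:kappa}
\begin{aligned}
\kappa(E\to I,M)&\coloneqq\dim\Coker\bigl(\Ext^*(I,M)\to\Ext^*(E,M)\bigr)\\
&=\tfrac12\bigl(h(E,M)+h(Q,M)-h(I,M)\bigr).
\end{aligned}
\end{equation}
Put also $\chi^{\le0}(F,M)=\sum_{i\le0}(-1)^i\ext^i(F,M)$. This is subadditive in exact triangles in $M$.

Let $\nu\in\Stab(X)$ and $y'=\Re\Omega_\nu$. In the rest of this section, HN truncations are taken with respect to $\nu$. Since $\chi(y',-)=-\Re Z_\nu$, we have
\begin{equation}\label{eq:max}
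\chi(y',T)\le\chi(y',H_{>1/2})\quad\text{for all }T\subset H\text{ in }\mcP_\nu((0,1]).
\end{equation}

\begin{lem}\label{lem:reduce}
Suppose that $y'=\sum_ic_iv(F_i)$, where $c_i\ge0$ and $\lambda_nh(F_i,M_n)\to m_\sigma(F_i)$. Put
\[
\partial(M)\coloneqq\sum_ic_i\chi^{\le0}(F_i,M)-\chi(y',M_{>1/2}).
\]
If $\sum_{j\in\bZ}\partial(M[j])\preceq\epsilon$, then $\liminf\lambda_nm_{\nu,y'}(M_n)\ge|Z(y')|-2\epsilon$.
\end{lem}
\begin{proof}
We have $\partial(M[j])=0$ for $|j|\gg0$, and
\[
\partial(M[j])+\partial(M[j-1])=\sum_ic_i\ext^j(F_i,M)-\chi(y',M[j]_{(1/2,3/2]}).
\]
Summing over $j$ gives $2\sum_j\partial(M[j])=\sum_ic_ih(F_i,M)-m_{\nu,y'}(M)$. It remains to note that $\sum_ic_im_\sigma(F_i)\ge|Z(y')|$.
\end{proof}

By Lemma \ref{lem:cont}, it is enough to prove Proposition \ref{prop:key} for a dense set of rays in $\Pi$. For each such $y$ we choose $\bar\sigma\in\sigma\cdot\GLt$ with $\Re\Omega_{\bar\sigma}=y$. By the same lemma, it then suffices to verify the hypothesis of Lemma \ref{lem:reduce} with $\nu$ arbitrarily close to $\bar\sigma$ and $\epsilon$ arbitrarily small.

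\subsection{Picard rank at least two}
Assume that $\rho\ge2$. Let $y,x$ be an orthonormal basis of $\Pi$ with $y+\ii x\in\mcP^+(X)$, and choose $\bar\sigma$ with $\Omega_{\bar\sigma}=y+\ii x$. Excluding countably many $y$, we may assume that $x^\perp$ contains no root. Choose orthogonal vectors $w,w'\in\Pi^\perp$ of square $-1$.

\subsubsection{Three stable objects}
We choose three roots whose rays tend to those of the isotropic vectors
\begin{equation}\label{eq:three}
y+w,\quad y-w,\quad y+w'.
\end{equation}
In this subsection, $o(1)$ and $\asymp$ refer to this limit. The vectors \eqref{eq:three} are linearly independent and lie in $x^\perp$. So there is a rational vector $x'\to x$ orthogonal to the three roots. Let $\nu\to\bar\sigma$ be the stability condition with $\Omega_\nu=y+\ii x'$.

Each of the three roots is a sum of classes of $\nu$-stable spherical objects of phase $0$. These classes are roots in $x'^\perp$. Since $x^\perp$ contains no root, their norms tend to infinity. Hence they are close in direction to vectors $y+l$, with $l$ in the unit sphere of $\Pi^\perp$. A convex combination of unit vectors can be close to a given unit vector only if one of them is. We thus find $\nu$-stable spherical objects $B_0,B_1,S$ of phase $0$ whose rays tend to those of \eqref{eq:three}. Their norms tend to infinity, and
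\begin{equation}\label{eq:sizes}
q\coloneqq\langle B_0,B_1\rangle\asymp\|B_0\|\|B_1\|,\qquad\langle S,B_i\rangle\asymp\|S\|\|B_i\|.
\end{equation}
In particular, we may assume that $q\ge3$.

We read the index of $B_i$ modulo $2$. Define $\xi\in(0,1)$ by $\xi+\xi^{-1}=q$, and put $e_i=v(B_i)+\xi v(B_{i-1})$. Then
\begin{equation}\label{eq:e}
e_i^2=0,\qquad\chi(e_i,B_i)=1-\xi^2,\qquad e_i=\xi e_{i-1}+(1-\xi^2)v(B_i).
\end{equation}
By \eqref{eq:sizes}, the rays of $e_0$ and $e_1$ also tend to those of $y\pm w$. So there is a vector
\[
y'=a_0e_0+a_1e_1=c_0v(B_0)+c_1v(B_1),\qquad a_i,c_i>0,
\]
which tends to $y$. We now move $\nu$ so that $\Omega_\nu=y'+\ii x'$. By Lemma \ref{lem:heart}, this does not change $\mcP_\nu(0)$. Note that $x'\perp y'$.

\subsubsection{Universal extensions}
We work in the finite length category $\mcP_\nu(0)$. The \emph{universal extension} of an object $E$ by $B=B_i$ is
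\[
0\to E\to E'\to B\otimes\Ext^1(B,E)\to0 .
\]
It satisfies $\Ext^1(B,E')=0=\Ext^1(E',B)$, and it has the same socle as $E$. Put $U_i^0=B_i$, and let $U_i^l$ be the universal extension of $U_i^{l-1}$ by $B_{i+l}$. Put $U_i^{l}=0$ for $l<0$. These objects are modelled on the modules over a preprojective algebra attached to Weyl group elements \cite{BIRS}.

\begin{lem}\label{lem:growth}
Let $V$ be a finite dimensional vector space, and let $K\subset U_i^L\otimes V$ be a subobject. Let $n_l$ be the length of $(U_i^l\otimes V+K)/(U_i^{l-1}\otimes V+K)$. Then $n_l\ge2n_{l-1}$ for $1\le l\le L$. Moreover, $\Hom(U_i^L,B_{i+L+1})=0$.
\end{lem}
\begin{proof}
Take $i=0$, and write $U^l$ for $U_0^l\otimes V$. The inequalities up to $L$ imply the last assertion. Indeed, a simple quotient of $U^L$ must have $n_L=1$, so it is $B_L$.

We prove the inequality by induction on $l$. Put $K_1=U^{l-2}+(K\cap U^{l-1})$, so that $U^{l-1}/K_1\simeq B_{l-1}^{\oplus n_{l-1}}$. The extension $U^l/K_1$ of $B_l\otimes\Ext^1(B_l,U^{l-1})$ by $U^{l-1}/K_1$ is classified by the natural map
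\[
g\colon\Ext^1(B_l,U^{l-1})\to\Ext^1(B_l,U^{l-1}/K_1).
\]
The image of $K\cap U^l$ in $U^l/K_1$ meets $U^{l-1}/K_1$ trivially. So its image in $U^l/U^{l-1}$ lies in $B_l\otimes\Ker g$. The cokernel of $g$ embeds in $\Ext^2(B_l,K_1)$. Hence
\[
n_l\ge\rk g\ge qn_{l-1}-n',\qquad\text{where }n'=\hom(K_1,B_l).
\]
If $l=1$, then $n'=0$. If $l\ge2$, let $K_2$ be the kernel of the surjection $K_1\to B_l^{\oplus n'}$. It contains $U^{l-3}$, since $\Hom(U^{l-3},B_l)=0$ by induction. Also $K_2+U^{l-2}=K_1$, since $K_1/U^{l-2}$ is a sum of copies of $B_{l-1}$. So the lengths attached to $K_2$ at the levels $l-2$ and $l-1$ are $n'$ and $n_{l-1}$. By induction $n'\le n_{l-1}/2$, and the claim follows from $q\ge3$.
\end{proof}

\begin{lem}\label{lem:extend}
We have $\kappa(B_i\to U_i^L,M)\preceq o(1)\|B_i\|$, uniformly in $L$.
\end{lem}
\begin{proof}
Put $I^{-1}=S$, let $I^l$ be the universal extension of $I^{l-1}$ by $B_{i+l}$, and put $J^l=I^l/S$. The map $\Ext^1(B_{i+l},I^{l-1})\to\Ext^1(B_{i+l},J^{l-1})$ is surjective, because $\Ext^2(B_{i+l},S)=0$. So $J^l$ is the direct sum of the universal extension of $J^{l-1}$ and some copies of $B_{i+l}$. It follows that $J^l$ is a direct sum of objects $U_{i+s}^{l-s}$. It has $(U_i^l)^{\oplus a}$ as a summand, where $a=\langle S,B_i\rangle$.

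By Lemma \ref{lem:growth}, $\Hom(I^{l-1},B_{i+l})=0$. Since the socle of $I^{l-1}$ is $S$, we also have $\Hom(B_{i+l},I^{l-1})=0$. Therefore $I^l=T_{B_{i+l}}(I^{l-1})$, and all $I^l$ are spherical.

Write $U=U_i^L$ and $J^L=U^{\oplus a}\oplus J'$. Since $\Hom(S,J^L)=0$, the objects $U$ and $J'$ are rigid by Lemma \ref{lem:mukai}. Since $\Hom(B_i,U/B_i)=0$, so is $U/B_i$. By \eqref{eq:hyp} and \eqref{eq:rigid},
\begin{align*}
a\liminf\lambda_nh(U,M_n)&\ge m_\sigma(I^L)-m_\sigma(S)-m_\sigma(J')\\
&\ge a\,m_\sigma(U)-2m_\sigma(S).
\end{align*}
Hence \eqref{eq:kappa} and \eqref{eq:rigid} give
\[
\kappa(B_i\to U,M)\preceq\tfrac12\bigl(m_\sigma(B_i)+m_\sigma(U/B_i)-m_\sigma(U)\bigr)+m_\sigma(S)/a .
\]
The $\sigma$-phases of the objects of $\mcP_\nu(0)$ lie in an interval of length $o(1)$. So the first term is $o(1)\|B_i\|$ by Lemma \ref{lem:defect}. The second is $O(1/\|B_i\|)$ by \eqref{eq:sizes}.
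\end{proof}

For an object $M$, put
\[
H=\bigoplus_jM[j]_{(0,1]},\qquad N=\bigoplus_jM[j]_{\{0\}} .
\]
The part of $H$ of phase one is $N[1]$. Since $B_i$ is stable,
\begin{equation}\label{eq:N}
\hom(B_i[1],H)=\hom(B_i,N)\le m_\nu(M)/m_\nu(B_i)\preceq o(1).
\end{equation}

\begin{lem}\label{lem:extendH}
We have $\hom(B_i,H)\le h(B_i,M)$, and, uniformly in $l$,
\[
\dim\Coker\bigl(\Hom(U_i^l,H)\to\Hom(B_i,H)\bigr)\preceq o(1)\|B_i\|.
\]
\end{lem}
\begin{proof}
For $U\in\mcP_\nu(0)$ there is a functorial exact sequence
\[
0\to\bigoplus_j\Hom(U,M[j]_{>0})\to\Ext^*(U,M)\to\Hom(U,N).
\]
Its first term surjects onto $\Hom(U,H)$, because $\Ext^1(U,M[j]_{>1})=0$ by Serre duality. This gives the first claim. For $L>l$ it also shows that the cokernel in question has dimension at most $\kappa(B_i\to U_i^L,M)+r_L$, where $r_L$ is the rank of $\Hom(U_i^L,N)\to\Hom(U_i^l,N)$.

Put $V=\Hom(U_i^L,N)$, and apply Lemma \ref{lem:growth} to the kernel of $U_i^L\otimes V\to N$. The image of $U_i^l\otimes V$ in $N$ has length at most $2^{l+1-L}\len(N)$. Hence $r_L\le2^{l+1-L}\len(U_i^l)\len(N)$, and $\len(N)$ is bounded by a multiple of $m_\nu(M)$. Now use Lemma \ref{lem:extend} and let $L\to\infty$.
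\end{proof}

\subsubsection{Construction of subobjects}
\begin{proof}[Proof of Proposition \ref{prop:key} for $\rho\ge2$]
The objects $B_k[1]$ are simple in the heart $\mcP_\nu((0,1])$. So we can define $H=H_0\supset H_1\supset\cdots$ by the exact sequences
\[
0\to H_k\to H_{k-1}\to B_k[1]\otimes\Hom(H_{k-1},B_k[1])^*\to0 .
\]
Put $b_k=\hom(B_k,H)$ and $b'_k=\hom(B_k,H_{k-1})-\hom(B_k[1],H_{k-1})$.

For $1\le s<k$ we have $\Ext^1(U_k^{k-s},B_s)=0$, so every morphism $U_k^{k-s}\to H_{s-1}$ lifts to $H_s$. By lifting and restricting alternately, we see that a morphism $B_k\to H$ which extends to $U_k^{k-1}$ lifts to $H_{k-1}$. By Lemma \ref{lem:extendH} and \eqref{eq:N}, there is a number $\eta=o(1)$, independent of $k$, such that
\[
b_k-b'_k\preceq\eta Z_\nu(B_k).
\]
Since $\Ext^2(B_k,H_{k-1})=0$, we have
\[
v(H_k)=v(H_{k-1})+\bigl(b'_k-\chi(B_k,H_{k-1})\bigr)v(B_k).
\]
By \eqref{eq:e}, this gives $\chi(e_k,H_k)=\xi\chi(e_{k-1},H_{k-1})+(1-\xi^2)b'_k$. So the numbers $g_k=b_k+\xi b_{k-1}-\chi(e_k,H_k)$ satisfy $g_k=\xi g_{k-1}+(1-\xi^2)(b_k-b'_k)$. Using \eqref{eq:e} again, we obtain
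\begin{equation}\label{eq:g}
b_k+\xi b_{k-1}-\chi(e_k,H_k)\preceq\eta Z_\nu(e_k)+C_\nu\xi^k .
\end{equation}
Here and below, $C_\nu$ denotes constants which may depend on $\nu$, $B_0$ and $B_1$, but not on $k$.

Thus $H_k$ is good for $e_0$ and for $e_1$ in turn. To find one subobject which is good for both, we discard the factors of small phase. Fix $0<\gamma<1/4$, and put $T_k=(H_k)_{>\gamma}$. Let $Q$ be a stable factor of $H_k/T_k$. Write $v(Q)=ay'+bx'+z$ and $e_k=s(y'+l)$, where $z,l\in\Pi_\nu^\perp$ and $a,b,s>0$. From $v(Q)^2\ge-2$, $e_k^2=0$ and the Cauchy--Schwarz inequality, we get
\[
\chi(e_k,Q)\le s\Bigl(\sqrt{y'^2(a^2y'^2+b^2x'^2+2)}-ay'^2\Bigr)\le s\,\frac{b^2x'^2+2}{2a}.
\]
Since $x'$ is rational, $b$ is bounded below by a positive constant. Also $b/a\le C_\nu\gamma$. So the right hand side is at most $C_\nu\gamma\,\Im Z_\nu(Q)$, and therefore
\begin{equation}\label{eq:low}
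\chi(e_k,H_k/T_k)\le C_\nu\gamma\,m_\nu(M).
\end{equation}
The $T_k$ form a decreasing chain, and the quotients $T_k/T_{k+1}$ lie in $\mcP_\nu((\gamma,1])$. On this category the mass is comparable to the additive function $\Im(\exp(-\ii\pi\gamma/2)Z_\nu)$. Hence
\begin{equation}\label{eq:sum}
\sum_k\|T_k/T_{k+1}\|\le C_{\nu,\gamma}\,m_\nu(M).
\end{equation}
By \eqref{eq:max}, and reading the index of $a_k$ modulo $2$, we have
\[
\chi(y',H_{>1/2})\ge a_k\chi(e_k,T_k)+a_{k+1}\chi(e_{k+1},T_{k+1})-C_\nu\|T_k/T_{k+1}\|.
\]
Average this over $L\le k<2L$, and use \eqref{eq:g}, \eqref{eq:low} and \eqref{eq:sum}. Letting first $L\to\infty$ and then $\gamma\to0$, with $\nu$ fixed, we obtain
\[
c_0b_0+c_1b_1-\chi(y',H_{>1/2})\preceq\eta Z_\nu(y')=o(1).
\]

Finally, apply subadditivity of $\chi^{\le0}(B_i,-)$ to the factors $M_{>1}$, $M_{(0,1]}$, $M_{\{0\}}$ and $M_{<0}$. It gives
\[
\chi^{\le0}(B_i,M)\le\chi(B_i,M_{>1})+\hom(B_i,M_{(0,1]})+\hom(B_i,M_{\{0\}}).
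\]
Take $F_i=B_i$ in Lemma \ref{lem:reduce}. The $c_i$ are bounded, so by \eqref{eq:N} we get
\[
\sum_j\partial(M[j])\le\sum_{i=0}^1c_i\bigl(b_i+\hom(B_i,N)\bigr)-\chi(y',H_{>1/2})\preceq o(1).\qedhere
\]
\end{proof}

\subsection{Picard rank one}
Assume that $\rho=1$. Let $\mcO(1)$ be the ample generator, of degree $2d$. We write classes as $(r,c,s)$, with square $2dc^2-2rs$. For $b\in\bR$, put
\[
e=(0,0,-1),\quad f_b=(1,b,db^2),\quad\deg_b=c-br,\quad s_b=\chi(f_b,-).
\]
Then $\chi(e,v)=-\rk v$ and $v^2=2d\deg_b(v)^2-2\rk(v)s_b(v)$. Every root has non-zero rank. The root of rank $r>0$ and slope $b=c/r$ is $rf_b-e/r$. It is the class of a slope stable spherical bundle \cite[Section 2]{BB}. We call the point $(b,1/(r\sqrt d))$ of the upper half plane its \emph{hole}. The holes form a closed discrete set.

We recall the following facts from \cite[Sections 6 and 10--13]{Bri08} and \cite[Theorem 1.3 and Section 2]{BB}. Let $\mcA^b$ be the heart generated by the slope semistable sheaves of slope greater than $b$, including torsion sheaves, and by the shifts $E[1]$ of those of slope at most $b$. If there is no hole on $\{b\}\times[\alpha,\infty)$, then there is a stability condition $\sigma_{b,\alpha}$ with heart $\mcA^b$ and with
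\[
\Re\Omega=f_b+d\alpha^2e,\qquad Z_{b,\alpha}=d\alpha^2\rk-s_b+2d\alpha\ii\deg_b .
\]
It depends continuously on $(b,\alpha)$. The objects $\mcO_p[-1]$ and the slope stable bundles of slope $b$ are stable of phase $0$. The $\GLt$-orbits of the $\sigma_{b,\alpha}$ form the geometric chamber. All autoequivalences preserve $\Stab^*(X)$. The translates of the closed geometric chamber under those acting trivially on $\Lambda$ cover $\Stab^*(X)$.

\subsubsection{Reduction to the geometric chamber}
The orbit of $e$ under autoequivalences contains $\pm(e+\rk(\delta)\delta)$ for every root $\delta$. By Lemma \ref{lem:dense}, the central charges of its elements span a dense set of rays in $\bC$. On such a ray, choose an element $e'$ of the orbit with $|Z(e')|$ minimal. After applying an autoequivalence to $\sigma$ and to the $M_n$, we may assume that $e'=e$ and that $\sigma$ lies in the closed geometric chamber.

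Up to $\mathrm{GL}_2^+(\bR)$, we then have $Z=Z_{\beta,\alpha}$ for some $\beta\in\bR$ and $\alpha>0$. Suppose that a root $\delta$ of rank $r>0$ had its hole above $(\beta,\alpha)$. Then $Z_{\beta,\alpha}(e+r\delta)=d\alpha^2r^2$ would lie between $0$ and $Z_{\beta,\alpha}(e)=1$, against minimality. So $\sigma$ lies in the orbit of $\bar\sigma\coloneqq\sigma_{\beta,\alpha}$. The vector $y=f_\beta+d\alpha^2e\in\Pi$ has its central charge on the chosen ray, and it is enough to treat this $y$.

The next lemma is a familiar wall-crossing argument; compare \cite{Fey}.

\begin{lem}\label{lem:line}
The line bundle $\mcO(k)$ is $\bar\sigma$-stable for $|k|\gg0$.
\end{lem}
\begin{proof}
It is stable at $(k,\alpha+2)$. Move horizontally to $(\beta,\alpha+2)$, and then down to $(\beta,\alpha)$. Suppose that $\mcO(k)$ is strictly semistable at a point $z$ of this path, and put $\delta=v(\mcO(k))$. Choose an orthogonal basis $x_0,y_0$ of the positive plane at $z$ with $\langle x_0,\delta\rangle=0<\langle y_0,\delta\rangle$. The classes of the stable factors are roots $\delta_i\ne\pm\delta$ in the plane $x_0^\perp$, and $\langle y_0,\delta_i\rangle>0$.

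Put $y_s=y_0+\frac s2\langle y_0,\delta\rangle\delta$. Then $\sum_i\langle y_1,\delta_i\rangle=0$, and no term vanishes. So $\langle y_s,\delta_i\rangle=0$ for some $i$ and some $s\in(0,1)$. The planes spanned by $x_0$ and $y_s$ form the hyperbolic geodesic segment from $z$ to $(k,1/\sqrt d)$. Hence the interior of this segment contains a hole. But holes have height at most $1/\sqrt d$. For $|k|\gg0$, any interior points of the segment of such a height are uniformly close to $\{\beta\}\times[\alpha,1/\sqrt d]$, which contains no hole. This is a contradiction.
\end{proof}

\subsubsection{Choice of a spherical bundle}
\begin{lem}\label{lem:select}
Let $\epsilon>0$. There are a root of rank $r>0$ and slope $b=\beta+\theta$, with $0\le\theta<\epsilon$, and a number $K>0$ with $K\theta<\epsilon$, such that $\nu=\sigma_{b,\alpha}$ is defined and every $\nu$-stable object $Q\in\mcA^b$ satisfies
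\[
\rk Q\le K\deg_bQ\ \text{ if }\phi_\nu(Q)>\tfrac12,\qquad
s_b(Q)\le K\deg_bQ\ \text{ if }\phi_\nu(Q)\le\tfrac12 .
\]
\end{lem}
\begin{proof}
If $\beta$ is the slope of a root, take that root, so that $\theta=0$. Otherwise fix $L>2/\epsilon$. Among the roots of slope $b>\beta$ and rank $0<r\le r_0$, choose one which minimizes $(b-\beta)\exp(-2L/r)$. The slopes of roots are dense by Lemma \ref{lem:dense}, so $\theta\to0$ as $r_0\to\infty$. A root of rank $0<r'<r$ and slope $b'>b$ satisfies
\begin{equation}\label{eq:select}
b'-b\ge\theta\bigl(\exp(2L/r'-2L/r)-1\bigr)\ge L\theta/r'^2 .
\end{equation}

Put $r'=\rk Q$, $D=\deg_bQ\ge0$ and $s=s_b(Q)$. The phase of $Q$ exceeds $1/2$ if and only if $s>d\alpha^2r'$. In either case we may assume that $r'>0$ and $s>0$, since the claim is trivial otherwise. If $Q$ is not spherical, or if $dD^2\ge1$, then $r's\le2dD^2$. This gives $r'\le\sqrt2D/\alpha$ in the first case, and $s\le\sqrt2d\alpha D$ in the second. So assume that $Q$ is spherical with $r's=dD^2+1<2$.

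In the first case $d\alpha^2r'^2<2$, so the slope of $Q$ lies in a fixed closed discrete set. This slope is at least $b\ge\beta$. It is not $\beta$, for then $Q$ would have phase one and its hole would lie above $(\beta,\alpha)$. So for small $\theta$ we have $D\ge c\,r'$, with $c>0$ depending only on $\bar\sigma$.

In the second case $D>0$, so $D\ge1/r$. Also $s/D\le2/(r'D)$. This is at most $2r$, which suffices if $\theta=0$. If $\theta>0$, it is at most $2$ when $r'\ge r$, and at most $2/(L\theta)$ when $r'<r$, by \eqref{eq:select}. So the lemma holds for $r_0\gg0$.
\end{proof}

Fix these data, with $\epsilon$ small, and let $A$ be the spherical bundle of class $rf_b-e/r$. From now on, $C$ denotes constants which do not depend on $\epsilon$ or on these choices. We have
\begin{equation}\label{eq:y'}
y'=\Re\Omega_\nu=f_b+d\alpha^2e=\tfrac1rv(A)+\bigl(d\alpha^2+\tfrac1{r^2}\bigr)e .
\end{equation}

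\subsubsection{Morphisms to the spherical bundle}
We first extend \eqref{eq:hyp} to points.

\begin{lem}\label{lem:points}
Given finitely many autoequivalences $\Psi$ and countably many proper closed subsets of $X$, there is a point $p$ outside these subsets such that $\lambda_nh(M_n,\Psi\mcO_p)\to m_\sigma(\Psi\mcO_p)$ for each $\Psi$.
\end{lem}
\begin{proof}
Each function $p\mapsto h(M_n,\Psi\mcO_p)$ is constant on a dense open set. Each function $p\mapsto m_\sigma(\Psi\mcO_p)$ takes countably many values. So all of them are constant on some Zariski dense set $X^\circ$ avoiding the given subsets.

For $k\gg0$, choose a set $Y\subset X^\circ$ of $dk^2+2$ points such that $H^0(\mcO(k))\to H^0(\mcO_Y)$ is bijective. Then $\Ext^*(G,I_Y(k))$ is concentrated in degree one, and it has dimension $O(k)$ by Riemann--Roch. Apply Lemma \ref{lem:gen} to $f=\lambda_nh(M_n,\Psi(-))$ and to $f=m_\sigma(\Psi(-))$. For $p\in X^\circ$, it gives
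\[
f(\mcO_p)=\frac{f(\mcO(k))}{dk^2+2}+O(1/k),
\]
uniformly in $n$. Since $\Psi\mcO(k)$ is spherical, the claim follows.
\end{proof}

For an object $M$ with cohomology sheaves $\mcH^j$, put $N_j=\hom(\mcH^{j-1},A)$. Let $R_j$ be the image of the canonical map $\mcH^{j-1}\to A^{\oplus N_j}$, and put $R=\bigoplus_jR_j$. Let $M'_j=\tau_{\le-1}(M[j])$ be the standard truncation. Let $\kappa_j$ be the codimension of $\Hom(A,M'_j)$ in $\Hom(A,M[j])$.

We put $P=\mcO_p[-1]$, where $p$ is given by Lemma \ref{lem:points}. We require that the sheaves $\mcH^j$ and $A^{\oplus N_j}/R_j$ attached to all the $M_n$ be locally free at $p$. Then, for $M=M_n$,
\begin{equation}\label{eq:fibre}
\Hom(P,M[j])=\Hom(P,M'_j)\simeq\mcH^{j-1}|_p .
\end{equation}

\begin{lem}\label{lem:small}
We have
\[
\sum_j\kappa_j\preceq0,\qquad\rk R\preceq C\theta^2,\qquad-\deg_bR\preceq C\theta .
\]
\end{lem}
\begin{proof}
Put $E_p=T_A(P)=\Ker(A^{\oplus r}\to\mcO_p)$. There is an exact triangle $P\to E_p\to A^{\oplus r}$, and $\Ext^1(E_p,A)=0$. The sheaves $A$ and $E_p$ are slope semistable of slope $b\ge\beta$, and they lie in $\mcP_\nu(0)$. So they lie in $\mcP_{\bar\sigma}([0,C\theta])$.

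For $l\gg0$, independently of $p$, we have
\[
T_{\mcO(-l)}(A)=A'[1],\qquad T_{\mcO(-l)}(E_p)=E'_p[1]
\]
with sheaves $A'$ and $E'_p$. The cones of $A\to A'[1]$ and $E_p\to E'_p[1]$ are sums of copies of $\mcO(-l)[1]$. By Lemma \ref{lem:line}, this object is stable, and its $\bar\sigma$-phase tends to $0$ as $l\to\infty$. The phases for $\sigma$ and $\bar\sigma$ differ by a Lipschitz reparametrization. So Lemma \ref{lem:defect}, Lemma \ref{lem:points} and \eqref{eq:kappa} give
\begin{gather*}
\kappa(P\to E_p,M)\preceq C\theta^2,\\
\kappa(A\to A'[1],M)\preceq\epsilon_l,\qquad\kappa(E_p\to E'_p[1],M)\preceq\epsilon_l,
\end{gather*}
where $\epsilon_l\to0$ as $l\to\infty$.

Every morphism from $A'[1]$ or $E'_p[1]$ to $M[j]$ factors through $M'_j$. This proves the first claim. Next, suppose that a morphism $P\to M[j]$ extends to $E'_p[1]$. Its lift $P\to M'_j$ then factors through $E_p$. So its composite with $M'_j\to A^{\oplus N_j}[1]$ is zero. By \eqref{eq:fibre}, the map $\Hom(P,M'_j)\to\Hom(P,A^{\oplus N_j}[1])$ has rank $\rk R_j$. Therefore
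\[
\rk R\le\kappa(P\to E'_p[1],M)\preceq C\theta^2+\epsilon_l,
\]
which proves the second claim.

For the third, put $\mcH=\bigoplus_j\mcH^j$, and let $k\gg0$ be an integer. Let $u_\pm$ be the class $u_\mcA(M)$ for $\mcA=\mcA^{\pm k}$. Then $\deg_{\pm k}(u_\pm)$ is the sum of $|\deg_{\pm k}|$ over the slope HN factors of $\mcH$. Since $R$ is a quotient of $\mcH$,
\[
\deg_k(u_+)\ge-\deg_k\mcH,\qquad\deg_{-k}(u_-)\ge\deg_{-k}\mcH-2\deg_{-k}R .
\]
Pairing with $\mcO(2k)\oplus\mcO[1]\in\mcA^k$ gives the form $4dk\deg_k$. Pairing with $\mcO\oplus\mcO(-2k)[1]\in\mcA^{-k}$ gives $4dk\deg_{-k}$. Hence Lemma \ref{lem:mukai} (1) yields
\[
8dk^2\rk\mcH-8dk\deg_{-k}R\le2h(\mcO,M)+h(\mcO(2k),M)+h(\mcO(-2k),M).
\]
Take $M=M_n$ and multiply by $\lambda_n$. We have $\lambda_n\rk\mcH=\lambda_nh(P,M_n)\to|Z(e)|$. By Lemma \ref{lem:line}, the right hand side tends to
\[
2m_\sigma(\mcO)+|Z(\mcO(2k))|+|Z(\mcO(-2k))|=8dk^2|Z(e)|+O(1),
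\]
as the terms linear in $k$ cancel. So $-\deg_{-k}R\preceq C/k$, and
\[
-\deg_bR=-\deg_{-k}R+(k+b)\rk R\preceq C(1/k+k\theta^2).
\]
Take $k=\lceil1/\theta\rceil$ if $\theta>0$, and let $k\to\infty$ if $\theta=0$.
\end{proof}

\subsubsection{Construction of subobjects}
\begin{proof}[Proof of Proposition \ref{prop:key} for $\rho=1$]
Let $M=M_n$ and fix $j$. Put $H=M[j]_{(0,1]}$, $E=\mcH^{-1}(H)$ and $w=v(M[j]_{>1})$. The sheaf $E$ is the largest quotient of $\mcH^{j-1}$ with slopes at most $b$. So $\Hom(E,A)=\Hom(\mcH^{j-1},A)$ and $v(M'_j)=w+v(E[1])$.

Since $A[1]$ is simple in $\mcA^b$, the map $E[1]\to A^{\oplus N_j}[1]$ is surjective in $\mcA^b$. Let $T''$ be its kernel, and put $T'=\mcH^{-1}(T'')[1]$. Then
\[
T'\subset T''\subset E[1]\subset H,\qquad E[1]/T'=R_j[1],\qquad T''/T'=A^{\oplus N_j}/R_j .
\]
By \eqref{eq:fibre}, we have $\chi(e,M'_j)=\chi^{\le0}(P,M[j])$. Hence
\[
\chi(e,w+v(T'))=\chi^{\le0}(P,M[j])-\rk R_j .
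\]
We have $\Ext^i(A,M'_j)=\Ext^i(A,M[j])$ for $i<0$. Also $\ext^1(A,M'_j)=N_j$, and the higher groups vanish. So $\chi(A,M'_j)=\chi^{\le0}(A,M[j])-\kappa_j-N_j$. Now use $w+v(T'')=v(M'_j)+N_jv(A)$, $f_b=v(A)/r+e/r^2$ and $\chi(f_b,A)=1/r$. The terms $N_j$ cancel, and we get
\[
\chi(f_b,w+v(T''))=\tfrac1r\bigl(\chi^{\le0}(A,M[j])-\kappa_j\bigr)+\tfrac1{r^2}\chi^{\le0}(P,M[j]).
\]

Thus $T'$ is good for $e$, and $T''$ is good for $f_b$. Define $T'\subset T\subset T''$ by $T/T'=(T''/T')_{>1/2}$. Put $D_j=\deg_b(T''/T')=-\deg_bR_j$. By Lemma \ref{lem:select},
\[
\chi(e,T)\ge\chi(e,T')-KD_j,\qquad\chi(f_b,T)\ge\chi(f_b,T'')-KD_j .
\]
We apply Lemma \ref{lem:reduce} to the objects $A$ and $P$, with the coefficients in \eqref{eq:y'}. By \eqref{eq:max},
\[
\partial(M[j])\le\kappa_j/r+d\alpha^2\rk R_j+(1+d\alpha^2)KD_j .
\]
Lemma \ref{lem:small} now gives $\sum_j\partial(M[j])\preceq C(\theta^2+K\theta)\le C\epsilon$. Since $\nu\to\bar\sigma$ as $\epsilon\to0$, the proof is complete.
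\end{proof}

\section{Continuity of the inverse of $\bP m$}

\subsection{Overview}
In this section, we prove the following theorem and deduce Theorems \ref{thm:main} and \ref{thm:finite} from it.

\begin{thm}\label{thm:conv}
Let $\sigma=(Z,\mcP)$ and $\tau_n=(Z_n,\mcP_n)$ be elements of $\Stab(X)$. Suppose that $m_{\tau_n}(S)\to m_\sigma(S)$ for every $S\in\mcS$. Then there are real numbers $t_n$ such that $\tau_n\cdot t_n\to\sigma$.
\end{thm}

We first match the central charges; this is where Theorem \ref{thm:lower} is used. We then match the phases of finitely many spherical objects, and show that these control the whole slicing.

\subsection{Matching central charges}
\begin{lem}\label{lem:charges}
After acting on each $\tau_n$ by a real number, we have $Z_n\to Z$.
\end{lem}
\begin{proof}
Fix a root $\delta$. Choose spherical objects $E$ and $E_n$ of class $\delta$ which are semistable for $\sigma$ and for $\tau_n$ respectively. Then
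\begin{equation}\label{eq:upper}
m_{\tau_n}(E_n)=|Z_n(\delta)|\le m_{\tau_n}(E)\to|Z(\delta)|.
\end{equation}
Enumerate $\mcS=\{S_1,S_2,\dots\}$. By Proposition \ref{prop:approx}, there are $M_n$ and $\lambda_n$ such that $\lambda_nh(M_n,-)$ is within $1/n$ of $m_{\tau_n}$ on $S_1,\dots,S_n$ and on $E_n$. Theorem \ref{thm:lower} gives
\[
c\,m_\sigma(E_n)\le\lambda_nh(M_n,E_n)\le m_{\tau_n}(E_n)+1/n\quad\text{for }n\gg0 .
\]
So $m_\sigma(E_n)$ is bounded. By Lemma \ref{lem:finite}, the $E_n$ range over a finite set up to shift. Hence $m_{\tau_n}(E_n)-m_\sigma(E_n)\to0$. Since $m_\sigma(E_n)\ge|Z(\delta)|$, we conclude from \eqref{eq:upper} that $|Z_n(\delta)|\to|Z(\delta)|$.

By Lemma \ref{lem:dense}, the quadratic forms $|Z_n|^2$ converge to $|Z|^2$. So the $Z_n$ are bounded, and every limit point has the form $g\circ Z$ with $g\in\mathrm O(2)$. Since $\Omega_\sigma$ and all $\Omega_{\tau_n}$ lie in $\mcP^+(X)$, the map $g$ is a rotation.
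\end{proof}

From now on we assume that $Z_n\to Z$.

\subsection{Matching phases}
The next lemma is a version for sequences of \cite[Lemmas 3.3 and 3.11]{KKO25}.

\begin{lem}\label{lem:phases}
Let $\mcF$ be a finite set of $\sigma$-semistable spherical objects. Then there are integers $k_n$ such that $\phi^\pm_{\tau_n}(A)-2k_n\to\phi_\sigma(A)$ for all $A\in\mcF$.
\end{lem}
\begin{proof}
Let $A$ be a $\sigma$-semistable spherical object. Since $m_{\tau_n}(A)$ is bounded, Theorem \ref{thm:known} (2) leaves finitely many possibilities for the list $(\delta_i)$ of classes of its $\tau_n$-stable factors. A list which occurs infinitely often satisfies
\[
\sum_i|Z(\delta_i)|=m_\sigma(A)=\Bigl|\sum_iZ(\delta_i)\Bigr|.
\]
So for $n\gg0$ all $\tau_n$-phases of $A$ are close to $\phi_\sigma(A)+2\bZ$. By \eqref{eq:gap}, there are integers $k_n(A)$ with $\phi^\pm_{\tau_n}(A)-2k_n(A)\to\phi_\sigma(A)$.

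By Lemma \ref{lem:dense}, there is a $\sigma$-semistable spherical object $A_0$ with $\chi(A_0,A)\ne0$ and $\phi_\sigma(A)-\phi_\sigma(A_0)\notin\bZ$ for all $A\in\mcF$. For each $A$, choose $l$ with $\Hom(A_0,A[l])\ne0$. By Serre duality, $\Hom(A[l],A_0[2])\ne0$ as well. Thus $\psi=\phi_\sigma(A)+l-\phi_\sigma(A_0)$ lies in $(0,2)$. The same two morphisms show that $\psi+2k_n(A)-2k_n(A_0)$ lies in $[-o(1),2+o(1)]$. Hence $k_n(A)=k_n(A_0)$ for $n\gg0$.
\end{proof}

\subsection{Matching slicings}
\begin{lem}\label{lem:detect}
There are $\epsilon>0$ and a finite set $\mcF$ of $\sigma$-semistable spherical objects with the following property. If a slicing $\mcQ$ satisfies $|\phi^\pm_\mcQ(A)-\phi_\sigma(A)|<\epsilon$ for all $A\in\mcF$, then $d(\mcP,\mcQ)\le1-\epsilon$.
\end{lem}
\begin{proof}
Let $C$ be a constant for the support property, and consider the compact set
\[
\Sigma=\{v\in\Lambda_\bR:|Z(v)|=1,\ \|v\|\le C\}.
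\]
Let $v\in\Sigma$. Choose $z\in\Pi_\sigma$ close to the projection of $-v$, such that $\Im(Z(v)/Z(z))$ has a prescribed sign. Then $\chi(z,v)>0$. The vector $z$ is the mean of two isotropic vectors $z\pm w$ with $w\in\Pi_\sigma^\perp$. By Lemma \ref{lem:dense}, there is a root $\delta$ such that $\chi(\delta,v)>0$ and $\Im(Z(v)/Z(\delta))$ has the prescribed sign. These conditions are open in $v$.

By compactness we obtain $\epsilon>0$ and a finite set $\mcF$ as follows. For each $\sigma$-semistable object $Q$, there are even shifts $A,A'$ of members of $\mcF$ such that $\chi(A,Q)>0$, $\chi(Q,A')>0$, and
\[
\phi_\sigma(Q)-\phi_\sigma(A),\ \phi_\sigma(A')-\phi_\sigma(Q)\in(0,1-2\epsilon).
\]
The groups $\Ext^i(A,Q)$ and $\Ext^i(Q,A')$ vanish for $i\ne0,1$. So $\Hom(A,Q)\ne0$ and $\Hom(Q,A')\ne0$.

Now let $0\neq E\in\mcQ(\psi)$, and let $Q$ be its first HN factor for $\sigma$. Since $\phi_\sigma(A)>\phi_\sigma(Q)-1$, the map $\Hom(A,Q)\to\Hom(A,E)$ is injective. Hence
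\[
\psi\ge\phi^-_\mcQ(A)>\phi^+_\sigma(E)-1+\epsilon.
\]
Dually, the last HN factor gives $\psi<\phi^-_\sigma(E)+1-\epsilon$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
By Lemmas \ref{lem:charges}, \ref{lem:phases} and \ref{lem:detect}, we may assume that $Z_n\to Z$ and $d(\mcP,\mcP_n)\le1-\epsilon$. For $n\gg0$, let $\sigma_n$ be the stability condition near $\sigma$ with central charge $Z_n$. Then $\sigma_n\to\sigma$, so $d(\mcP_{\sigma_n},\mcP_n)<1$ for $n\gg0$. By Theorem \ref{thm:known} (1), we have $\tau_n=\sigma_n$.
\end{proof}

\subsection{Proofs of the main theorems}\label{sec:conclusion}
\begin{proof}[Proof of Theorem \ref{thm:main}]
For $x\in\bR^\mcS_{\ge0}$, put $x_G=x_{\mcO_X}+x_\mcL+x_{\mcL^2}$. By Lemma \ref{lem:gen}, the image of $\bP m$ lies in the closed subset of $\bP^\mcS_{\ge0}$ defined by the inequalities $x_S\le C_Xh(G,S)x_G$. The normalization $x_G=1$ identifies this subset with a closed subset of a countable product of compact intervals. So it is compact and metrizable.

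Suppose that $\bP m([\tau_n])\to\bP m([\sigma])$. After rescaling the $\tau_n$, Theorem \ref{thm:conv} applies, and $[\tau_n]\to[\sigma]$. For a constant sequence $\tau_n=\tau$, the convergence of $\tau\cdot t_n$ forces that of $t_n$, so $[\tau]=[\sigma]$. Hence the continuous map $\bP m$ is injective, and its inverse is continuous. Its image is therefore locally compact. A locally compact subspace of a Hausdorff space is open in its closure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Suppose that the assertion fails. Then there are $\sigma_n$ and $\tau_n$ with $[\sigma_n]\in K$ and $[\tau_n]\ne[\sigma_n]$, whose masses agree on $S_1,\dots,S_n$. Passing to a subsequence and changing representatives, we may assume that $\sigma_n$ converges to some $\sigma$. By Theorem \ref{thm:conv}, we may assume that $\tau_n\to\sigma$ as well.

Fix a root $\delta$. Consider the spherical objects of class $\delta$ which are semistable for some $\sigma_n$ or $\tau_n$ with $n\gg0$. Their $\sigma$-masses are bounded, so they form a finite set up to shift, by Lemma \ref{lem:finite}. The minimum of $m_{\sigma_n}$ on this set is $|Z_{\sigma_n}(\delta)|$, and likewise for $\tau_n$. Hence $|Z_{\sigma_n}(\delta)|=|Z_{\tau_n}(\delta)|$ for $n\gg0$.

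By Lemma \ref{lem:dense}, a quadratic form is determined by its values on a fixed finite set of roots. So for $n\gg0$ the two central charges differ by an element of $\mathrm O(2)$. This element tends to the identity, so it is a small rotation. Since $\sigma\mapsto\Omega_\sigma$ is locally injective, we get $[\tau_n]=[\sigma_n]$ for $n\gg0$. This is a contradiction.
\end{proof}

\end{document}
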